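# The strong renewal theorem on Z^d: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Green function of a centred random walk on $\mathbb Z^d$ is asymptotic to the potential kernel of its scaling limit, whenever the limit density is positive at the origin. The criterion is an explicit condition on the step distribution. It applies along any set of target points and covers finite variance, stable and operator-stable limits, and walks without regular variation. We also obtain matching upper and lower bounds for the Green function with no local assumption on the steps. For one-sided walks, including multivariate renewal processes, we give an exact criterion under a power rate of attraction.

## 1. The problem and previous results

Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb Z^d$, and put
$$S_n=X_1+\dots+X_n,\qquad p_n(x)=P(S_n=x),\qquad p=p_1,\qquad G=\sum_{n\ge0}p_n .$$
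Suppose that $S_n/a_n$ converges to an $\alpha$-stable law, with $\alpha<d$. The *strong renewal theorem* (SRT) says that $G$, rescaled, converges to the potential density of the limit process. It can fail, and the problem of deciding when it holds goes back to Garsia and Lamperti [GL] and Williamson [W]. The best previous results known to me are these.

* **Dimension one.** Caravenna and Doney [CD] found necessary and sufficient conditions for nonnegative steps, and for walks whose stable limit is two-sided.
* **Stable limits, $d\ge2$.** Williamson [W] proved the SRT for $\alpha>d/2$, and for smaller $\alpha$ under a pointwise bound on $p$. Chi [C] weakened the sufficient conditions. Berger [B] allowed different indices $\alpha_i$ in different coordinates, assuming either $\sum1/\alpha_i<2$ or a pointwise bound on $p$.
* **Mean zero and finite variance.** The SRT always holds for $d=3$ [S], but can fail for $d\ge4$. Sufficient conditions are $P(|X|>r)=o(1/(r^2\log r))$ for $d=4$ [L], $E|X|^{d-2}<\infty$ for $d\ge5$ [U], and $p(x)=O(|x|^{-d-2})$ (see [H, Theorem 1.4] and the remark following it). None is necessary.
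* **Without regular variation.** Kevei and Terhesiu [KT] proved an SRT for one-dimensional semistable renewal processes with $\alpha>1/2$.

This paper gives necessary and sufficient conditions in every dimension.

From [KT] we take the following idea. A rough bound on the characteristic function yields a *merging* local limit theorem, and that theorem supplies the main term of $G$ even when there is no single limit law. What remains is the contribution of early visits. Following Doney [D], Chi [C] and [CD], we decompose it according to the big steps. The new ingredients are a sharp reduction to boundedly many big steps (Propositions 3 and 4), and a further reduction to a single step (Sections 5 and 6).

## 2. Results

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on the walk and on a fixed number $k$ of steps. Other dependence is shown by subscripts.

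### Setting

Let $\varphi$ be the characteristic function of $X$. We assume $|\varphi(\theta)|<1$ for $\theta\notin2\pi\mathbb Z^d$. If the support of $p$ generates $\mathbb Z^d$, this can be arranged by passing to $(p+\delta_0)/2$, which doubles $G$.

Let $B_n$ be invertible matrices, and put $V(n)=|\det B_n|$ and $V(0)=V(1)$. We assume throughout:

* **(H1)** The laws of $B_n^{-1}S_n$ are tight, and no limit point is carried by an affine hyperplane.
* **(H2)** For some $a>0$ and all $n\le m$, $\ \|B_m^{-1}B_n\|\lesssim(n/m)^a$ and $\|B_n^{-1}B_m\|\lesssim(m/n)^{1/a}$.
* **(H3)** For some $1<\beta_-\le\beta_+$ and all $n\le m$, $\ (m/n)^{\beta_-}\lesssim V(m)/V(n)\lesssim(m/n)^{\beta_+}$.

Put
$$\kappa=\lfloor\beta_+\rfloor-1,\qquad \eta=\kappa+2-\beta_+\in(0,1].$$

Let $\mathcal L$ be the set of limit points in (H1). By Lemma 1 below, each has a continuous density. Choose $\nu_n\in\mathcal L$ whose Prokhorov distance to the law of $B_n^{-1}S_n$ tends to $0$, and let $g_n$ be its density. Some statements also assume:

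* **(P)** Every law in $\mathcal L$ has positive density at $0$.

The main example is the *stable case*. Here $B_n^{-1}S_n$ converges to a law with density $g$, and $B_{\lfloor tn\rfloor}^{-1}B_n\to t^{-\mathsf E}$ locally uniformly in $t>0$. The eigenvalues of the matrix $\mathsf E$ have positive real parts, and $\beta=\operatorname{tr}\mathsf E>1$. Iterating the limit relation gives (H2) and (H3) with $\beta_\pm$ arbitrarily close to $\beta$, so we may take $\kappa=\lfloor\beta\rfloor-1$. For $B_n=a_nI$ we have $\beta=d/\alpha$. In the centred setting of [B] we have $\beta=\sum1/\alpha_i$.

In the stable case, (P) holds if the limit has full support, since $2^{-\beta}g(0)=\int g(z)g(-z)\,dz$. For an $\alpha$-stable limit it therefore fails only when $\alpha<1$ and the Lévy measure is carried by a half-space. In dimension one, (P) is the two-sidedness assumption of [CD].

Define the time needed to reach $x$, and the expected order of $G(x)$, by
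$$\rho(x)=\min\{n\ge1:|B_n^{-1}x|\le1\},\qquad b(x)=\frac{\rho(x)}{V(\rho(x))}.$$
As in [CD], call $F(x;\delta)$ *negligible along* an infinite set $\Lambda\subset\mathbb Z^d$ if
$$\lim_{\delta\downarrow0}\ \limsup_{x\in\Lambda,\ |x|\to\infty}\frac{|F(x;\delta)|}{b(x)}=0 .$$
We say that *the SRT holds along $\Lambda$* if
$$G(x)-\sum_{n>\delta\rho(x)}\frac{g_n(B_n^{-1}x)}{V(n)}\quad\text{is negligible along }\Lambda. \tag{1}$$

In the stable case this is the classical notion. Put $q_t(z)=t^{-\beta}g(t^{-\mathsf E}z)$ and $U(z)=\int_0^\infty q_t(z)\,dt$. If $B_{\rho(x)}^{-1}x\to\xi$ along $\Lambda$ (for scalar norming this means $x/|x|\to\xi$), then (1) is equivalent to
$$G(x)/b(x)\to U(\xi)<\infty. \tag{2}$$
The SRT holds along $\mathbb Z^d$ exactly when (2) holds along every such sequence. We check both facts in Section 3.

### The criterion

For $k\ge0$ and $n\ge1$, set
$$w_k(n,x)=n^k\,P\big(\rho(X_1)>n,\dots,\rho(X_k)>n,\ \rho(x-S_k)\le n\big),$$
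$$J_k(x;\delta)=\sum_{1\le n\le\delta\rho(x)}\frac{w_k(n,x)}{V(n)} .$$
Thus $J_k$ is an explicit sum involving only $k$ steps, and $w_0(n,x)=1\{\rho(x)\le n\}$.

**Theorem 1.** Assume (P). Then
$$G(x)\asymp b(x)+\sum_{k=1}^{\kappa}J_k(x;1)\qquad\text{for all }x\in\mathbb Z^d .$$
For every infinite $\Lambda$, the SRT holds along $\Lambda$ if and only if $J_1,\dots,J_\kappa$ are negligible along $\Lambda$. The upper bound and the "if" part hold without (P).

The number $\kappa$ cannot be lowered in general (Example 1). If all directions are considered together, however, one step suffices.

**Theorem 2.** Assume (P).

(a) $G\asymp b$ if and only if $J_1(\cdot\,;1)\lesssim b$.

(b) The SRT holds along $\mathbb Z^d$ if and only if $J_1$ is negligible along $\mathbb Z^d$. The "if" part holds without (P).

**Corollary A (finite variance).** Let $d\ge4$. Suppose that $X$ has mean zero and finite covariance matrix $\Sigma$, and that its support generates $\mathbb Z^d$. For $|x|\ge4$ put
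$$\mathcal R(x)=\sum_{|y|\le|x|/2}p(x-y)\times\begin{cases}\log\big(|x|/(1+|y|)\big),&d=4,\\ (1+|y|)^{4-d},&d\ge5.\end{cases}$$
Then, as $|x|\to\infty$,
$$G(x)\sim\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sqrt{\det\Sigma}}\,\langle x,\Sigma^{-1}x\rangle^{1-d/2}\quad\Longleftrightarrow\quad \mathcal R(x)=o(|x|^{2-d}).$$
Moreover, $G(x)=O(|x|^{2-d})$ if and only if $\mathcal R(x)=O(|x|^{2-d})$. For $d=4,5$ one always has $G(x)\asymp|x|^{2-d}+\mathcal R(x)$.

**Corollary B (stable limits).** Suppose that $S_n/a_n$ converges to an $\alpha$-stable law with density $g$, where $g(0)>0$ and $\alpha<d/2$. Let $A$ be an asymptotic inverse of $n\mapsto a_n$. The SRT holds along $\mathbb Z^d$ if and only if
$$\lim_{\delta\downarrow0}\limsup_{|x|\to\infty}\ \frac{|x|^d}{A(|x|)}\sum_{|y|\le\delta|x|}p(x-y)\frac{A(1+|y|)^2}{(1+|y|)^d}=0 .$$

### One-sided limits

Put $J_k^*(x;\delta)=\max_{n\le\delta\rho(x)}n\,w_k(n,x)/V(n)$. For $\delta\le1$ we have
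$$J_k(x;\delta)\le(1+\log\rho(x))\,J_k^*(x;\delta).$$
So the next theorem says that without (P) the criterion is still necessary up to one logarithm. This logarithm cannot be removed (Example 2).

**Theorem 3.** Suppose that, for some $\varepsilon>0$, the SRT holds along
$$\{x':\rho(x'-x)\le\varepsilon\rho(x)\text{ for some }x\in\Lambda\}.$$
Then every $J_k^*$ is negligible along $\Lambda$.

A power rate of attraction gives an exact criterion without (P).

**Theorem 4.** Let $\alpha<d/2$ and $\gamma>0$. Suppose that
$$\log\varphi(\theta)=-\Psi(\theta)+O(|\theta|^{\alpha+\gamma})\qquad(\theta\to0),$$
where $e^{-t\Psi}$ is the characteristic function of a strictly $\alpha$-stable law with density $q_t$. Take $B_n=n^{1/\alpha}I$. Put $H(y)=\int_0^\infty t\,q_t(y)\,dt\in[0,\infty]$ for $y\ne0$, and $H(0)=0$. Then the SRT holds along $\mathbb Z^d$ if and only if
$$\lim_{\delta\downarrow0}\limsup_{|x|\to\infty}\ |x|^{d-\alpha}\sum_{|y|\le\delta|x|}p(x-y)H(y)=0,$$
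with the convention $0\cdot\infty=0$.

For one-sided limits in $d\ge2$, the restriction $\alpha<d/2$ is automatic. I do not obtain an exact criterion for one-sided limits without a rate, and walks that require centring are not treated.

## 3. Preliminaries

By (H2),
$$|B_n^{-1}y|\lesssim(\rho(y)/n)^a\ \text{ if }\rho(y)\le n,\qquad \rho(y)\lesssim n(1+|B_n^{-1}y|)^{1/a}\ \text{ for all }y,n. \tag{3}$$
Hence there is an integer $L\ge2$ such that
$$\rho(\pm y_1\pm\dots\pm y_j)\le L\max_i\rho(y_i)\qquad(j\le\kappa+2). \tag{4}$$
By (H3),
$$\sum_{n\ge\rho(x)}\frac1{V(n)}\asymp b(x),\qquad\sum_{n>\delta\rho(x)}\frac1{V(n)}\lesssim_\delta b(x),\qquad b(y)\lesssim_\delta b(x)\ \text{ if }\rho(y)\ge\delta\rho(x). \tag{5}$$

When the target $x$ is fixed, write $Y=x-X$ and call a step $z$ *long* if $\rho(z)\ge\rho(x)/L$. By (4),
$$k\le\kappa+1\ \text{ and }\ \rho(x-S_k)<\rho(x)/L\quad\Longrightarrow\quad\text{one of }X_1,\dots,X_k\text{ is long}. \tag{6}$$
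In particular,
$$w_1(n,x)=nP(\rho(Y)\le n)\qquad\text{for }n<\rho(x)/L. \tag{7}$$

The first lemma is the merging local limit theorem, proved by the method of [KT]. For local limit theorems with matrix norming, see also Griffin [Gr].

**Lemma 1.** The laws in $\mathcal L$ have uniformly bounded and uniformly Lipschitz densities, whose values at $0$ depend continuously on the law. Moreover,
$$\sup_x|V(n)p_n(x)-g_n(B_n^{-1}x)|\to0 .$$
In particular, $\sup_xp_n(x)\lesssim1/V(n)$.

*Proof.* The set $\mathcal L$ is compact. We claim that there is $r_0>0$ with $|\hat\nu(u)|<1$ for all $\nu\in\mathcal L$ and $0<|u|\le r_0$.

If not, there are $\mu_j\to\mu$ in $\mathcal L$ and $u_j\to0$ with $|\hat\mu_j(u_j)|=1$ and $u_j/|u_j|\to e$. The symmetrisation of $\mu_j$ is carried by $\{z:\langle u_j,z\rangle\in2\pi\mathbb Z\}$. So the symmetrisation of $\mu$ is carried by $e^\perp$, contradicting (H1).

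Put $r_1=r_0/(1+\sup_m\|B_m^{-1}B_{m+1}\|)$. By tightness and the claim, there are $c>0$ and $m_0$ such that
$$|\varphi(\theta)|^m\le e^{-c}\qquad\text{whenever } m\ge m_0\text{ and } r_1\le|B_m^T\theta|\le r_0 .$$
Given a small $\theta\ne0$, let $m$ be the first index with $|B_m^T\theta|\ge r_1$. It exists because $\|B_m^{-1}\|\to0$. Then $m>m_0$ and $|B_m^T\theta|\le r_0$, so $|\varphi(\theta)|\le e^{-c/m}$. For $n\ge m$ we have $|B_n^T\theta|^a\lesssim n/m$, and for $n<m$ we have $|B_n^T\theta|<r_1$. Therefore
$$|\varphi(\theta)|^n\lesssim\exp(-c'|B_n^T\theta|^a). \tag{8}$$
This extends to all $\theta\in[-\pi,\pi]^d$, because there $|B_n^T\theta|^a\lesssim n$, and $|\varphi|$ is bounded away from $1$ outside a neighbourhood of $0$.

Passing to limits gives $|\hat\nu(u)|\lesssim e^{-c'|u|^a}$ uniformly over $\mathcal L$. This proves the assertions about the densities. Finally,
$$V(n)p_n(x)=(2\pi)^{-d}\int_{B_n^T[-\pi,\pi]^d}e^{-i\langle u,B_n^{-1}x\rangle}\varphi(B_n^{-T}u)^n\,du .$$
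The domains exhaust $\mathbb R^d$, and $\varphi(B_n^{-T}u)^n-\hat\nu_n(u)\to0$ pointwise. By (8), dominated convergence completes the proof. ∎

Put
$$T(x;\delta)=\sum_{1\le n\le\delta\rho(x)}p_n(x).$$
Lemma 1 and (5) give $G(x)\le T(x;\delta)+C_\delta b(x)$, and also
$$\text{the SRT holds along }\Lambda\iff T\text{ is negligible along }\Lambda. \tag{9}$$

Consider the stable case, and suppose $B_{\rho(x)}^{-1}x\to\xi$. The sum in (1), divided by $b(x)$, is a Riemann sum with mesh $1/\rho(x)$. It converges to $\int_\delta^\infty q_t(\xi)\,dt$, its tail being controlled by (H3). So (1) is equivalent to (2).

If $T$ is not negligible along $\mathbb Z^d$, there are $\varepsilon>0$ and $x_j\to\infty$ with $T(x_j;1/j)\ge\varepsilon b(x_j)$. Then (2) fails along any subsequence on which $B_{\rho(x_j)}^{-1}x_j$ converges. This proves the two facts stated in Section 2.

Set $\omega_r(y)=(1+\rho(y)/r)^{-\beta_+-2}$.

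**Lemma 2.**

(a) $P(\rho(X)\ge t)\lesssim1/t$. In particular, $w_k\lesssim1$.

(b) For integers $r\ge1$ and $0\le m\le r$,
$$P\big(S_m=y,\ \rho(X_i)\le r\text{ for all }i\le m\big)\lesssim\omega_r(y)/V(m).$$

*Proof.* (a) Let $(X_i')$ be an independent copy of $(X_i)$. Tightness and Lévy's inequality give $R$ such that
$$P\big(\max_{i\le n}|B_n^{-1}(X_i-X_i')|>R\big)\le\tfrac12\qquad\text{for all }n.$$
Thus $nP(|B_n^{-1}(X-X')|>R)\le\log2$. Enlarge $R$ so that $P(|B_n^{-1}X'|\le R)\ge1/2$ for all $n$. Then $P(|B_n^{-1}X|>2R)\lesssim1/n$, and (3) gives the claim.

(b) For $j\le r$ we have $|B_r^{-1}S_j|\lesssim|B_j^{-1}S_j|$. So tightness and Etemadi's maximal inequality give $R$ such that $P(\max_{j\le r}|B_r^{-1}S_j|>R)\le1/2$ for all $r$.

By (3), a step with $\rho\le r$ has length at most $C$ in the norm $|B_r^{-1}\cdot|$. To travel a distance $l(R+C)$ with such steps, the walk must make $l$ successive exits from balls of radius $R$. The strong Markov property therefore gives, for $j\le r$,
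$$P\big(|B_r^{-1}S_j|\ge s,\ \rho(X_i)\le r\text{ for all }i\le j\big)\lesssim e^{-cs}.$$

Split the $m$ steps into two halves. If $S_m=y$, one half has displacement at least $|B_r^{-1}y|/2$ in this norm. Condition on that half and apply Lemma 1 to the other. The result is $\lesssim V(m)^{-1}e^{-c|B_r^{-1}y|/2}$, which suffices by (3). ∎

## 4. Proof of Theorem 1

**Proposition 3.** Let $N>0$ and $f(m)=\min(1,N/m)^\eta$. Uniformly in $N$ and $x$,
$$\sum_{1\le n\le N}p_n(x)\lesssim\sum_{m\ge1}\frac{f(m)}{V(m)}\sum_{k=0}^\kappa w_k(m,x). \tag{10}$$
The inequality remains true, with the same constant, if all steps on both sides are required to lie in a given subset of $\mathbb Z^d$.

*Proof.* In a path of length $n$, call a step *big* if $\rho>n$. Put
$$u_k(n,x)=n^kE\big[\omega_n(x-S_k);\ \rho(X_i)>n\text{ for all }i\le k\big].$$

*Step 1: at most $\kappa$ big steps.* Suppose there are exactly $k\le\kappa$ big steps. Choose their positions, condition on their values, and apply Lemma 2(b) with $r=n$ to the other steps. Such paths contribute $\lesssim u_k(n,x)/V(n)$ to $p_n(x)$.

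*Step 2: more than $\kappa$ big steps.* Select $\kappa+1$ steps with the largest values of $\rho$. Relabel them $X_1,\dots,X_{\kappa+1}$, so that $r=\rho(X_{\kappa+1})$ is the smallest of these values. There are at most $n^{\kappa+1}$ choices of positions. We have $r>n$, and all other steps have $\rho\le r$. By Lemma 2(b), the contribution to $p_n(x)$ is
$$\lesssim\frac{n^{\kappa+1}}{V(n)}E\big[\omega_r(x-S_{\kappa+1});\ r>n,\ \rho(X_i)\ge r\text{ for all }i\le\kappa\big].$$

Sum over $n\le N$ inside the expectation. By (H3),
$$\sum_{n\le\min(N,r)}\frac{n^{\kappa+1}}{V(n)}\lesssim\frac{r^{\beta_+}}{V(r)}\sum_{n\le\min(N,r)}n^{\eta-1}\lesssim\frac{r^{\kappa+2}f(r)}{V(r)}\lesssim\sum_{r/2\le m<r}\frac{m^{\kappa+1}f(m)}{V(m)},$$
where the last inequality uses $r\ge2$.

For $r/2\le m<r$, (4) gives $\omega_r(x-S_{\kappa+1})\lesssim\omega_m(x-S_\kappa)$. The total contribution of these paths is therefore
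$$\lesssim\sum_m\frac{m^{\kappa+1}f(m)}{V(m)}E\big[\omega_m(x-S_\kappa);\ \rho(X_i)>m\text{ for all }i\le\kappa+1\big].$$
The variable $X_{\kappa+1}$ now appears only in the event $\rho(X_{\kappa+1})>m$, which has probability $\lesssim1/m$. Combining this with Step 1 gives
$$\sum_{1\le n\le N}p_n(x)\lesssim\sum_{n\ge1}\frac{f(n)}{V(n)}\sum_{k=0}^\kappa u_k(n,x). \tag{11}$$

*Step 3: from $u_k$ to $w_k$.* We claim that, for $k\le\kappa$ and integers $s\ge n$,
$$n^kP\big(\rho(X_i)>n\text{ for all }i\le k,\ \rho(x-S_k)\le s\big)\lesssim\sum_{l=1}^{k+1}\sum_{i=0}^kw_i(L^ls,x). \tag{12}$$

On the event in (12), at least one of the $k+1$ intervals $(L^{l-1}s,L^ls]$ contains none of $\rho(X_1),\dots,\rho(X_k)$. For such an $l$, let $I=\{j\le k:\rho(X_j)>L^ls\}$. The other steps have $\rho\le L^{l-1}s$, so (4) gives
$$\rho\Big(x-\sum_{j\in I}X_j\Big)\le L^ls.$$
For fixed $l$ and $I$ with $|I|=i$, these conditions on $(X_j)_{j\in I}$ have probability $(L^ls)^{-i}w_i(L^ls,x)\le n^{-i}w_i(L^ls,x)$. Independently, each of the other $k-i$ steps has $\rho>n$ with probability $\lesssim1/n$. A union bound proves (12).

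Next,
$$\omega_n(y)\lesssim\sum_{j\ge0}2^{-j(\beta_++2)}1\{\rho(y)\le2^jn\}.$$
Insert this in (11) and apply (12) with $s=2^jn$. For $m=L^l2^jn$ we have
$$\frac{f(n)}{V(n)}\lesssim2^{j(\beta_++1)}\frac{f(m)}{V(m)}.$$
For fixed $j$ and $l$, the map $n\mapsto m$ is injective. Summing over $n$, and then summing the factors $2^{-j}$, proves (10).

At each stage, the steps we retain are steps of the original path. Any restriction on their values can therefore be retained too. ∎

**Proposition 4.** Assume (P). There is an integer $D$ such that, for each fixed $k\ge0$,
$$p_{Dn+k}(x)\gtrsim w_k(n,x)/V(n)\qquad\text{for all }n\ge1,\ x\in\mathbb Z^d .$$

*Proof.* By (P), compactness and Lemma 1, the limit densities are uniformly bounded below near $0$. By (3) and Lemma 1 we can fix $D\ge2$ such that, with $m=Dn$,
$$p_m(y)\ge c/V(m)\qquad\text{whenever }\rho(y)\le n .$$

Call a step big if $\rho>n$. If more than $2M$ of the first $m$ steps are big, then one half of the path contains more than $M$ big steps. Apply Markov's inequality and Lemma 2(a) to that half, and Lemma 1 to the other. This gives
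$$P(S_m=y,\text{ more than }2M\text{ big steps})\lesssim\frac{D}{M\,V(m)} .$$
Fix an integer $M$ for which this probability is at most $c/(2V(m))$.

For a $k$-element set $I\subset\{1,\dots,m+k\}$, let $E_I$ be the event that

* $S_{m+k}=x$;
* the steps in $I$ are big, and $\rho(x-\sum_{i\in I}X_i)\le n$;
* at most $2M$ of the other steps are big.

Conditioning on the steps in $I$ gives $P(E_I)\gtrsim n^{-k}w_k(n,x)/V(n)$. There are at least $n^k/k!$ sets $I$, and each path belongs to at most $\binom{2M+k}{k}$ of the events. The proposition follows. ∎

*Proof of Theorem 1.* Let $N\to\infty$ in (10). Since $w_k\lesssim1$, (5) gives the upper bound on $G$.

Next take $N=\delta\rho(x)$ and split the right side of (10) at $m=\delta'\rho(x)$, where $\delta'<1$. Below this point $w_0$ vanishes, and above it $f\le(\delta/\delta')^\eta$. Hence
$$T(x;\delta)\le C\sum_{k=1}^\kappa J_k(x;\delta')+C_{\delta'}\,\delta^\eta\, b(x). \tag{13}$$
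Let $x\to\infty$ in $\Lambda$, then $\delta\to0$, then $\delta'\to0$. By (9), this proves the "if" part.

Under (P), sum Proposition 4 over $n$ for each $k=0,\dots,\kappa$. This gives the lower bound on $G$, with $k=0$ supplying $b(x)$ by (5). It also gives $J_k(x;\delta)\lesssim T(x;(D+k)\delta)$, which proves the "only if" part. ∎

We record one more consequence. Restrict all steps to be not long, and take $\delta'=1/(2L)$ in (13). By (6), the restricted $J_k$ vanish. Thus
$$\sum_{1\le n\le\delta\rho(x)}P(S_n=x,\text{ no step is long})\lesssim\delta^\eta b(x). \tag{14}$$

## 5. Proof of Theorem 2 and the corollaries

The "only if" statements follow from Proposition 4 with $k=1$, and $G\gtrsim b$ is part of Theorem 1.

For the converse statements, put $\bar J_k(y)=\sum_{n\ge1}w_k(n,y)/V(n)$. By (5), for each fixed $\delta$,
$$\bar J_k\le J_k(\cdot\,;\delta)+C_\delta b.$$
So the hypothesis of either (a) or (b) implies $\bar J_1\lesssim b$.

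Let $2\le k\le\kappa$, and assume inductively that $\bar J_{k-1}\lesssim b$. Take $\delta\le\delta'\le1/(4L)$ and $N=\delta\rho(x)$. By (6) and symmetry,
$$J_k(x;\delta)\le k\,E\Big[\sum_{n\le N}\frac{n\,w_{k-1}(n,Y)}{V(n)};\ X\text{ is long}\Big].$$

Suppose first that $\rho(Y)\le\delta'\rho(x)$. Use the induction hypothesis for $n\le\rho(Y)$, and $w_{k-1}\lesssim1$ for larger $n$. The inner sum is then
$$\lesssim\rho(Y)b(Y)+\sum_{\rho(Y)<n\le N}\frac n{V(n)}\lesssim\sum_{\rho(Y)\le n\le2\delta'\rho(x)}\frac n{V(n)} .$$
By (7), the expectation of the last sum is $J_1(x;2\delta')$.

If instead $\rho(Y)>\delta'\rho(x)$, the inner sum is $\lesssim Nb(Y)\lesssim_{\delta'}Nb(x)$. Also $P(X\text{ is long})\lesssim1/\rho(x)$. Hence
$$J_k(x;\delta)\le CJ_1(x;2\delta')+C_{\delta'}\,\delta\,b(x). \tag{15}$$

Taking $\delta=\delta'=1/(4L)$ gives $\bar J_k\lesssim b$ and completes the induction. If $J_1$ is negligible, then (15) shows that each $J_k$ with $k\le\kappa$ is negligible. Theorem 1 now gives (a) and (b). ∎

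*Proof of Corollary A.* Passing to $(p+\delta_0)/2$ doubles $G$ and halves $\Sigma$ and $\mathcal R$, so it leaves all the statements unchanged. Take $B_n=\sqrt n\,I$. Then $\rho(y)=\max(1,|y|^2)$, $b(x)=|x|^{2-d}$ for $x\ne0$, and $\kappa=\lfloor d/2\rfloor-1$. The displayed Newtonian kernel is $U$. Moreover,
$$\mathcal R(x)\asymp\sum_{|y|\le|x|/2}p(x-y)\sum_{\rho(y)\le n\le|x|^2}n^{1-d/2}.$$
For $\delta<1/4$, the terms with $n\le\delta|x|^2$ sum to $J_1(x;\delta)$. The other terms sum to at most
$$C_\delta|x|^{4-d}P(|X|\ge|x|/2)=o(|x|^{2-d}).$$
Now apply Theorems 1 and 2. ∎

*Proof of Corollary B.* Here $\rho(y)\asymp A(1+|y|)$ and $V(\rho(y))\asymp(1+|y|)^d$. For small $\delta$, (7) gives
$$J_1(x;\delta)=E\sum_{\rho(Y)\le n\le\delta\rho(x)}\frac n{V(n)}.$$
Since $\beta>2$, the inner sum is $\lesssim\rho(Y)b(Y)$. It is $\gtrsim\rho(Y)b(Y)$ when $\rho(Y)\le\delta\rho(x)/2$. Apply Theorem 2(b) and the regular variation of $A$. ∎

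## 6. One-sided limits

### Proof of Theorem 3

By tightness, (3) and Lemma 2(a), there are $R,M\ge1$ such that, for all $n$ and all $n\le m\le2n$,
$$P\big(\rho(S_m)\le Rn,\text{ at most }M\text{ of the }m\text{ steps have }\rho>n\big)\ge1/2 .$$
Insert $k$ further steps, each with $\rho>n$, whose sum $z$ satisfies $\rho(x-z)\le n$. The counting in the proof of Proposition 4, together with (4), gives
$$P\big(\rho(S_{m+k}-x)\le LRn\big)\gtrsim w_k(n,x).$$

There are $\lesssim V(n)$ lattice points $x'$ with $\rho(x'-x)\le LRn$. Indeed, by (H2), the unit cubes centred at the points $x'-x$ lie in the image under $B_n$ of a ball of bounded radius. Summing over $m$, we find one such $x'$ with
$$\sum_{1\le j\le(k+2)n}p_j(x')\gtrsim \frac{n\,w_k(n,x)}{V(n)}.$$

If $n\le\delta\rho(x)$ and $\delta$ is small, then $\rho(x'-x)\le\varepsilon\rho(x)$ and $\rho(x)/L\le\rho(x')\le L\rho(x)$. So $b(x')\asymp b(x)$, and the left side above is at most $T(x';(k+2)L\delta)$. The theorem follows from (9). ∎

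### Proof of Theorem 4

Here $\beta=d/\alpha>2$, $V(n)=n^\beta$ and $b=\rho^{1-\beta}$. The condition in the theorem says that
$$I(x;\delta)=E[H(Y);\ \rho(Y)\le\delta\rho(x)]$$
is negligible. Throughout this proof, "negligible" means negligible along $\mathbb Z^d$.

*Step 1: comparing $H$ with $K(y)=\sum_{n\ge0}(n+1)p_n(y)$.* For small $\theta$, $n\ge1$ and $t\in[n,n+1]$,
$$|\varphi(\theta)^n-e^{-t\Psi(\theta)}|\lesssim(n|\theta|^{\alpha+\gamma}+|\theta|^\alpha)e^{-cn|\theta|^\alpha}.$$
The remaining parts of the two Fourier inversion integrals are exponentially small. Hence
$$\sup_y|p_n(y)-q_t(y)|\lesssim n^{-\beta-\epsilon},\qquad \epsilon=\min(1,\gamma/\alpha).$$

Put $\sigma=\epsilon/(\beta+\epsilon-1)$ and $s=\lceil\rho(y)^{1-\sigma}\rceil$. Then
$$\Big|\sum_{n\ge s}(n+1)p_n(y)-\int_s^\infty t\,q_t(y)\,dt\Big|\lesssim s^{2-\beta-\epsilon}\le\rho(y)^{1-\sigma}b(y).$$
The omitted part of the sum is at most $sG(y)$, and the omitted part of the integral is at most $sU(y)$. Therefore
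$$K(y)\le H(y)+C\rho(y)^{1-\sigma}\big(G(y)+b(y)\big), \tag{16}$$
$$H(y)\le K(y)+C\rho(y)^{1-\sigma}\big(U(y)+b(y)\big)\qquad(y\ne0). \tag{17}$$
Inequality (16) also holds at $y=0$, because $K(0)<\infty$.

For $\delta<1/L$, (7) gives $J_1^*(x;\delta)=\max_{n\le\delta\rho(x)}n^{2-\beta}P(\rho(Y)\le n)$. Summing over dyadic ranges of $\rho(Y)$ yields
$$E\big[\rho(Y)^{1-\sigma}b(Y);\ \rho(Y)\le\delta\rho(x)\big]\lesssim J_1^*(x;\delta). \tag{18}$$

*Step 2: necessity.* Assume the SRT. Then $G\lesssim b$, so $U\lesssim b$ on $\mathbb Z^d\setminus\{0\}$ by (2) and homogeneity. By Theorem 3, $J_1^*$ is negligible. By (17) and (18), it suffices to show that $E[K(Y);\rho(Y)\le N]$ is negligible, where $N=\delta\rho(x)\ge1$.

Take $\delta<L^{-2}$. If $\rho(y)\le N$, then $x-y$ is long. Moreover, every long $z$ satisfies $\rho(y-z)\ge\rho(x)/L^2$, and hence $G(y-z)\lesssim b(x)$. Divide the paths counted by $K(y)$ into three classes.

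1. Paths of length $n>N$ contribute $\lesssim N^{2-\beta}$ to $K(y)$. They contribute $\lesssim J_1^*(x;\delta)$ to the expectation.
2. Paths of length $n\le N$ with a long step contribute
$$\lesssim N^2\sum_{z\text{ long}}p(z)G(y-z)\lesssim N^2b(x)/\rho(x)$$
to $K(y)$. Since $X$ must also be long, they contribute $\lesssim\delta^2b(x)$ to the expectation.
3. In a path of length $n\le N$ with no long step, insert the step $x-y$ in any of the $n+1$ positions. The resulting paths to $x$ are all distinct, since each has exactly one long step. This class contributes at most $T(x;2\delta)$ to the expectation.

All three contributions are negligible.

*Step 3: sufficiency.* Assume that $I$ is negligible. We first show that $J_1^*$ is negligible.

The function $H$ is lower semicontinuous, homogeneous of degree $2\alpha-d$, and not identically zero. So $H\ge c>0$ on some ball $\Delta$. For a large fixed $D$, the ball $(Dn)^{1/\alpha}\Delta$ contains a set $v_n+\{y:\rho(y)\le n\}$ with $v_n\in\mathbb Z^d$. On that ball, $H\gtrsim n^{2-\beta}$ and $\rho\lesssim n$. For $n\le\delta\rho(x)$ and small $\delta$, we therefore have $\rho(x+v_n)\asymp\rho(x)$ and
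$$n^{2-\beta}P(\rho(Y)\le n)\lesssim I(x+v_n;C\delta).$$
So $J_1^*$ is negligible.

Now let $\delta\le\delta'<1/L$. Paths with a long step contribute at most
$$\sum_{n\le\delta\rho(x)}nE[p_{n-1}(Y);X\text{ is long}]$$
to $T(x;\delta)$. Together with (14), this gives
$$T(x;\delta)\le C\delta^\eta b(x)+E[K(Y);\rho(Y)\le\delta'\rho(x)]+C\delta\sup_{\rho(y)>\delta'\rho(x)}G(y). \tag{19}$$

We do not yet know that $G\lesssim b$, so we truncate. For $R\ge1$ put
$$b_R(y)=\min(\rho(y),R)^{1-\beta}\ge b(y),\qquad Q_R=1+\sup_y\frac{G(y)}{b_R(y)}.$$
The constant $Q_R$ is finite because $G$ is bounded. The ratio $b_R/b$ is nondecreasing in $\rho$, and $b_R(y)\le(\delta')^{1-\beta}b_R(x)$ whenever $\rho(y)>\delta'\rho(x)$. Inserting (16) and (18) in (19) therefore gives
$$\frac{T(x;\delta)}{b_R(x)}\le C\delta^\eta+\frac{I(x;\delta')}{b(x)}+CQ_R\Big(\frac{J_1^*(x;\delta')}{b(x)}+\delta(\delta')^{1-\beta}\Big), \tag{20}$$
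with $C$ independent of $R$, $\delta$ and $\delta'$.

Choose $\delta'$ small, and then $\delta$ small. Outside a finite set that does not depend on $R$, the right side of (20) is then at most $1+Q_R/2$. Since $G\le T(\cdot\,;\delta)+C_\delta b$, it follows that $Q_R\le C'+Q_R/2$ with $C'$ independent of $R$. Thus $\sup_RQ_R<\infty$.

Return to (20) with arbitrary $\delta\le\delta'<1/L$. Let $R\to\infty$, then $x\to\infty$, then $\delta\to0$, then $\delta'\to0$. This shows that $T$ is negligible, and (9) completes the proof. ∎

## 7. Sharpness

**Example 1: $\kappa$ cannot be lowered in Theorem 1.** Let $d\ge4$ and $\kappa=\lfloor d/2\rfloor-1$. Choose increasing integers $R_j\ge2$ with $2^{-j\kappa}\log R_j\to\infty$. Put
$$p(\pm R_je_i)=c\,2^{-j}R_j^{-2}\qquad(1\le i\le d,\ j\ge1),$$
with $c$ small, and spread the remaining mass evenly over $0,\pm e_1,\dots,\pm e_d$. This walk has mean zero and finite variance. Take $B_n=\sqrt n\,I$, $x_j=R_j(e_1+\dots+e_\kappa)$ and $\delta<1/\kappa$.

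For $k<\kappa$, the vector $S_k$ has at most $k$ nonzero coordinates. So $|x_j-S_k|\ge R_j$, and $J_k(x_j;\delta)=0$. On the other hand, for large $j$,
$$J_\kappa(x_j;\delta)\gtrsim2^{-j\kappa}R_j^{-2\kappa}\sum_{n\le\delta\kappa R_j^2}n^{\kappa-d/2}\gtrsim2^{-j\kappa}(\log R_j)\,b(x_j).$$
Thus $G(x_j)/b(x_j)\to\infty$, although $J_1,\dots,J_{\kappa-1}$ vanish along $(x_j)$.

**Example 2: without (P), the logarithm is needed.** Let $d=1$, $\alpha<1/2$, $R_j=4^j$ and $\varepsilon_j\downarrow0$. On the positive integers, let $p(x)$ be proportional to
$$x^{-1-\alpha}+\sum_j\varepsilon_jR_j^{\alpha-1}(x-R_j)^{-2\alpha}\,1\{1\le x-R_j\le2^j\}.$$
The $j$th added block has mass $O(R_j^{-1/2})$, so $P(X>x)\sim cx^{-\alpha}$. For such a renewal process, [CD, Theorem 1.4] states that the SRT holds if and only if
$$\sum_{1\le y\le\delta x}p(x-y)y^{2\alpha-1}$$
is negligible. This condition holds here, because $\varepsilon_j\to0$ and $\sum_{0<y<m}y^{2\alpha-1}(m-y)^{-2\alpha}$ is bounded in $m$.

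Nevertheless, for each fixed $\delta$ and large $j$,
$$J_1(R_j;\delta)\gtrsim\varepsilon_jR_j^{\alpha-1}\sum_{y\le2^j}y^{-1}\asymp\varepsilon_j\,b(R_j)\log\rho(R_j).$$
The sequence $\varepsilon_j$ may tend to zero arbitrarily slowly. So (P) cannot be dropped from Theorems 1 and 2, and the logarithm between $J_k$ and $J_k^*$ is attained.
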